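# Two Riesz products and the failure of sparse domination for the bi-parameter Hilbert transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Hu recently proved that the bi-parameter Hilbert transform has no $(1,1)$ sparse bound over axis-parallel rectangles. We give a short proof that uses no point sets, no number theory and no randomization. The counterexample is the pair of nonnegative functions
$$\prod_{j=1}^n\bigl(1\pm\cos(3^jx_1+3^{-j}x_2)\bigr),$$
dilated and multiplied by a fixed cutoff.

## 1. Introduction

The bi-parameter Hilbert transform of $f\in C_c^\infty(\mathbb R^2)$ is
$$
\mathbb Hf(x)=\frac1{\pi^2}\,\mathrm{p.v.}\!\int_{\mathbb R^2}\frac{f(y)}{(x_1-y_1)(x_2-y_2)}\,dy .
$$
It is the tensor product of two Hilbert transforms, so it is the Fourier multiplier with symbol
$$m(\xi)=-\operatorname{sgn}\xi_1\operatorname{sgn}\xi_2 .$$

A *rectangle* is a set $[p,p+w)\times[q,q+h)$ with $w,h>0$. For $0<\eta\le1$, a finite or countable family $\mathcal S$ of rectangles is *$\eta$-sparse* if there are pairwise disjoint measurable sets $E_R\subset R$, $R\in\mathcal S$, with $|E_R|\ge\eta|R|$. "Sparse" alone means $\frac12$-sparse. We write
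$$
\langle f,g\rangle=\int f\bar g,\qquad
\langle f\rangle_R=\frac1{|R|}\int_Rf,\qquad
\Lambda_{\mathcal S}(f,g)=\sum_{R\in\mathcal S}|R|\,\langle|f|\rangle_R\langle|g|\rangle_R .
$$

**Theorem.** *There are absolute constants $c,C>0$ with the following property. For every $n\ge1$ there are $f_n,g_n\in C_c^\infty((0,1)^2)$ with $0\le f_n,g_n\le2^n$ such that*
$$
\langle\mathbb Hf_n,g_n\rangle\ge cn \tag{1}
$$
*and, for every $\eta$ and every $\eta$-sparse family $\mathcal S$ of rectangles in $\mathbb R^2$,*
$$
\Lambda_{\mathcal S}(f_n,g_n)\le C/\eta . \tag{2}
$$
*Consequently, there is no constant $A$ such that every pair $f,g\in C_c^\infty(\mathbb R^2)$ admits a sparse family $\mathcal S$ with $|\langle\mathbb Hf,g\rangle|\le A\Lambda_{\mathcal S}(f,g)$.*

### Previous results

Barron, Conde-Alonso, Ou and Rey [1] showed that $(1,1)$ sparse domination fails for the dyadic strong maximal function and cannot hold uniformly for bi-parameter martingale transforms. They used two point sets that are separated in a hyperbolic sense. Modified forms of bi-parameter sparse domination do hold; see Barron and Pipher [2] and Conde-Alonso, Lorist and Rey [4].

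The failure for $\mathbb H$ is due to Hu [6, Theorem 1.1]. He obtained real-valued $f_n,g_n\in C_c^\infty((0,1)^2)$, for large $n$, with $\langle\mathbb Hf_n,g_n\rangle\ge c\sqrt n$ and $\Lambda_{\mathcal S}(f_n,g_n)\le C$ for all sparse $\mathcal S$. His is the only earlier proof that I know of. It builds two lattices from $\mathbb Z[\sqrt2]$, proves counting and separation lemmas for them, and uses the units of the ring to find many strongly interacting pairs of points. It then replaces the points by small bumps, chooses the signs of $f_n$ through Khintchine's inequality, and builds $g_n$ from a smoothed sign of $\mathbb Hf_n$.

### What is new

The Theorem contains Hu's theorem, and the main contribution is its proof. None of the steps just listed is needed. The functions are given by a formula. The lower bound comes from a finite sum in which all but $2n$ terms cancel in pairs. The upper bound comes from the inequality $1+t\le e^t$ and the Fejér kernel.

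The statement is also slightly stronger. The functions are nonnegative, and functions of exponential size give growth $n$ instead of $\sqrt n$. Without the size bound the latter would only be a relabelling. With it, one gets the quantitative corollary in Section 3.

### Credit for the tools

Riesz products are classical [8, Ch. V, §7]. Riesz products along a hyperbolic family of scales were used by Halász [5] in discrepancy theory and by Temlyakov [7] in approximation theory. See Bilyk and Feldheim [3] for the connection with low-discrepancy point sets. The limit in Step 1 is a standard transference device. The short summation in Step 3 follows [1] and [6], and we prove it in full.

## 2. Proof of the Theorem

### The functions

Fix $n$, put $v_j=(3^j,3^{-j})$, and define
$$
P^\pm(x)=\prod_{j=1}^n\bigl(1\pm\cos(v_j\cdot x)\bigr).
$$
Fix, once and for all, a nonzero $\psi\in C_c^\infty((0,1))$ with $0\le\psi\le1$, and let $\varphi(x)=\psi(x_1)\psi(x_2)$. We take
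$$
f_n(x)=\varphi(x)P^+(Nx),\qquad g_n(x)=\varphi(x)P^-(Nx),
$$
where $N=N(n)$ is a large number chosen in Step 1. These functions lie in $C_c^\infty((0,1)^2)$ and take values in $[0,2^n]$.

Expanding the products gives
$$
P^\pm(x)=\sum_{d\in\{-1,0,1\}^n}\bigl(\pm\tfrac12\bigr)^{|d|}e^{i\xi(d)\cdot x},
\qquad \xi(d)=\sum_{j=1}^nd_jv_j, \tag{3}
$$
where $|d|$ is the number of nonzero digits of $d$. The frequencies $\xi(d)$ are distinct, by uniqueness of balanced ternary expansions in the first coordinate.

For $d\neq0$, let $a=a(d)$ and $b=b(d)$ be the smallest and the largest $j$ with $d_j\ne0$. Since $\frac13+\frac19+\dots=\frac12$,
$$
d_b\,\xi_1(d)\ge\tfrac12\,3^{b},\qquad d_a\,\xi_2(d)\ge\tfrac12\,3^{-a}. \tag{4}
$$
Thus the last nonzero digit governs $\xi_1(d)$, and the first governs $\xi_2(d)$. In particular,
$$m(\xi(d))=-d_ad_b .$$

### Step 1. The pairing is large

Write $\varphi_\xi(x)=\varphi(x)e^{i\xi\cdot x}$. By Plancherel's theorem, with the unitary Fourier transform,
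$$
\langle\mathbb H\varphi_{N\xi},\varphi_{N\xi'}\rangle
=\int m(\zeta+N\xi)\,\hat\varphi(\zeta)\,\overline{\hat\varphi\bigl(\zeta+N(\xi-\xi')\bigr)}\,d\zeta .
$$
Let $N\to\infty$ and use dominated convergence, with majorant $\|\hat\varphi\|_\infty|\hat\varphi|$.

- If $\xi\ne\xi'$, the limit is $0$.
- If $\xi=\xi'$ has both coordinates nonzero, the limit is $m(\xi)\|\varphi\|_2^2$.
- If $\xi=\xi'=0$, the integral is $0$, since $m$ is odd in $\zeta_1$ and $|\hat\varphi|^2$ is even in $\zeta_1$.

Hence, by (3) and (4),
$$
\lim_{N\to\infty}\langle\mathbb Hf_n,g_n\rangle
=\|\varphi\|_2^2\sum_{d\ne0}\bigl(-\tfrac14\bigr)^{|d|}(-d_ad_b).
$$
If $|d|\ge2$, then $a\ne b$, and replacing $d_b$ by $-d_b$ reverses the sign of the term. These terms therefore cancel in pairs. Each of the $2n$ terms with $|d|=1$ equals $\frac14$. So the limit is $\frac n2\|\varphi\|_2^2$.

The pairing is real, so we can fix $N$ so large that (1) holds with $c=\frac14\|\varphi\|_2^2$.

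### Step 2. The two averages are never large together

We claim that there is an absolute constant $B$ such that
$$
\langle P^+\rangle_R\,\langle P^-\rangle_R\le B\qquad\text{for every rectangle }R. \tag{5}
$$
Let $R=[p,p+w)\times[q,q+h)$. Call an index $j$ *slow* if $3^jw\le1$ and $3^{-j}h\le1$, and *fast* otherwise. Write $P^\pm=S^\pm F^\pm$, where $S^\pm$ is the product of the slow factors and $F^\pm$ is the product of the fast ones. Empty products equal $1$. All four functions are nonnegative.

*The slow factors compensate each other.* For $x,y\in R$, the inequality $1+t\le e^t$ gives
$$
S^+(x)S^-(y)
\le\exp\sum_{j\text{ slow}}\bigl(\cos(v_j\cdot x)-\cos(v_j\cdot y)\bigr)
\le\exp\sum_{j\text{ slow}}\bigl(3^jw+3^{-j}h\bigr)\le e^3,
$$
because each of the two geometric sums is at most $\frac32$.

*The fast factors average out.* The expansion of $F^\pm$ is the part of (3) in which $d$ is supported on fast indices. Its constant term is $1$. If $d\ne0$ occurs, then $b$ is fast, so either $3^bw>1$ or $3^{-a}h\ge3^{-b}h>1$. By (4),
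$$
w|\xi_1(d)|>\tfrac12\quad\text{or}\quad h|\xi_2(d)|>\tfrac12. \tag{6}
$$
Take the Fejér kernel in the normalization
$$k(t)=2\Bigl(\frac{\sin(t/4)}{t/4}\Bigr)^2 .$$
It is nonnegative, is at least $1$ on $[0,1]$, has integral $8\pi$, and satisfies $\int k(t)e^{i\tau t}\,dt=0$ for $|\tau|\ge\frac12$. Therefore
$$
\langle F^\pm\rangle_R\le\iint_{\mathbb R^2}F^\pm(p+ws,\,q+ht)\,k(s)k(t)\,ds\,dt=(8\pi)^2,
$$
since by (6) only the constant term contributes to the integral.

Together, the two estimates give
$$
\langle P^+\rangle_R\langle P^-\rangle_R
\le\Bigl(\sup_RS^+\Bigr)\Bigl(\sup_RS^-\Bigr)\langle F^+\rangle_R\langle F^-\rangle_R
\le e^3(8\pi)^4=:B .
$$

### Step 3. Summing over a sparse family

Let $Q=[0,1)^2$, and put
$$
u(t)=\frac1{1+\operatorname{dist}(t,[0,1])},\qquad U(x)=u(x_1)u(x_2).
$$
If an interval $I$ contains $t$ and meets $[0,1]$ in a set of length $\ell\in(0,1]$, then $|I|\ge\ell+\operatorname{dist}(t,[0,1])\ge\ell/u(t)$. Hence $|R\cap Q|/|R|\le U(x)$ for every rectangle $R$ and every $x\in R$.

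Dilates of rectangles are rectangles, so (5) also holds for $P^\pm(N\,\cdot)$. Apply it to $R\cap Q$, which is a rectangle unless it is empty. Since $0\le\varphi\le\mathbf 1_Q$, we get
$$
\langle f_n\rangle_R\langle g_n\rangle_R\le B\Bigl(\frac{|R\cap Q|}{|R|}\Bigr)^2\le B\,U(x)^2\qquad(x\in R). \tag{7}
$$
If $\mathcal S$ is $\eta$-sparse, then $|R|\le|E_R|/\eta$ and the sets $E_R$ are disjoint. Thus
$$
\Lambda_{\mathcal S}(f_n,g_n)\le\frac B\eta\sum_{R\in\mathcal S}\int_{E_R}U^2\le\frac B\eta\int_{\mathbb R^2}U^2=\frac{9B}\eta .
$$
This is (2) with $C=9B$.

Finally, a sparse bound with constant $A$ would give $cn\le2AC$ for every $n$, which is impossible. $\blacksquare$

## 3. A consequence for $L^r$ averages

The same functions show how fast the constant in any $(r,r)$ sparse bound must blow up as $r\downarrow1$. We make no claim that such a bound holds.

**Corollary.** *Let $1<r\le\frac32$. Suppose that every pair $f,g\in C_c^\infty(\mathbb R^2)$ admits a sparse family $\mathcal S$ with*
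$$
|\langle\mathbb Hf,g\rangle|\le A_r\sum_{R\in\mathcal S}|R|\,\langle|f|^r\rangle_R^{1/r}\langle|g|^r\rangle_R^{1/r}.
$$
*Then $A_r\ge c'/(r-1)$, where $c'>0$ is absolute.*

*Proof.* Take $n=\lfloor1/(r-1)\rfloor$, so that $n\ge\frac1{2(r-1)}$. Since $0\le f_n,g_n\le2^n$, we have $f_n^r\le2f_n$ and $g_n^r\le2g_n$. By (7), for $x\in R$,
$$
\langle f_n^r\rangle_R^{1/r}\langle g_n^r\rangle_R^{1/r}\le\bigl(4B\,U(x)^2\bigr)^{1/r}\le4B\,U(x)^{4/3}.
$$
Summing as in Step 3 and using (1) gives $cn\le8BA_r\int U^{4/3}$. The last integral equals $49$, and the claim follows. $\blacksquare$
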